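\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb R}
\newcommand{\bh}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bms}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\let\cal\mathcal

\begin{document}
\title[Critical exponents of closed geodesic planes]
{Critical exponents and equidistribution of closed geodesic planes in
convex cocompact hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a convex cocompact hyperbolic $3$-manifold whose limit set is a
round Sierpi\'nski carpet of dimension $\delta$. We prove that the critical
exponents of distinct closed geodesic planes meeting the interior of the
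convex core have lower limit at least $\delta-1$, for every $\delta$. This
answers a question of Oh. We also show that the exponents converge to
$\delta-1$ when $\delta\ge 3/2$, and that the same convergence holds for
closed hypersurfaces in all higher dimensions. No bound towards the
Ramanujan conjecture is used.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the closed totally geodesic submanifolds of a convex
cocompact hyperbolic manifold of infinite volume. We compare their critical
exponents with that of the ambient manifold, and deduce equidistribution
with respect to the Bowen--Margulis--Sullivan measure.

If the limit set has dimension $\delta$, a typical slice of it by a sphere of
codimension $q$ has dimension $\delta-q$. The spheres which bound the closed
planes considered below form a countable family, so slicing theorems say
nothing about them. Spectral theory does not help when the expected exponent
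is below half of the volume entropy of the plane, because the $L^2$-spectrum
does not detect such an exponent.

Let $n\ge3$ and let $\Gamma<SO^\circ(n,1)$ be a torsion-free nonelementary
convex cocompact group with critical exponent $\delta$. Put
$M=\Gamma\backslash\bh^n$, and let $\bms$ be the Bowen--Margulis--Sullivan
probability measure on $T^1M$. An oriented $d$-plane $P\subset\bh^n$, with
$2\le d<n$, is called \emph{closed} if $\Gamma P$ is locally finite. The
manifold $S=\operatorname{Stab}_\Gamma(P)\backslash P$ is then properly
immersed in $M$, and we call it a closed $d$-plane of $M$. Its critical
exponent is that of $\operatorname{Stab}_\Gamma(P)$. It is \emph{maximal} if
it lies in no closed $k$-plane with $d<k<n$; this is automatic for $d=n-1$.

Our main result is the following.

\begin{theorem}\label{main}
Suppose that $M$ has infinite volume and that its convex core has nonempty
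interior $M^*$ and totally geodesic boundary. Let $S_j$ be distinct maximal
closed $d$-planes meeting $M^*$, with critical exponents $s_j$.
\begin{enumerate}
\item For all $n$, $d$ and $\delta$,
$$\liminf_{j\to\infty}s_j\ge\delta-(n-d).$$
Moreover there are closed geodesics $c_j\subset S_j$ whose normalized length
measures on $T^1M$ converge to $\bms$.
\item If $d=n-1$, then $\limsup_j s_j\le\max\{\delta-1,1/2\}$. Hence
$s_j\to\delta-1$ if $\delta\ge3/2$. If $\delta>3/2$, the
Bowen--Margulis--Sullivan probability measures of the $S_j$ converge to
$\bms$. The condition $\delta>3/2$ always holds when $n\ge4$.
\end{enumerate}
\end{theorem}

The closest earlier work is due to Oh \cite{Oh}. It builds on the
topological rigidity of planes found by McMullen, Mohammadi and Oh
\cite{MMO}, and on an equidistribution theorem of Miller. Oh proves the lower
bound in (1) when $\delta-(n-d)>(d-1)/2$. She proves that
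$s_j\to\delta-(n-d)$, with equidistribution of both the
Bowen--Margulis--Sullivan and the Burger--Roblin measures, in three cases:
$$d\ge4;\qquad d=3,\ \delta>n-2+2\theta;\qquad d=2,\ \delta>n-\tfrac32+\theta.$$
Here $\theta=7/64$ is the known bound towards the Ramanujan conjecture. She
also obtains the closed geodesics in (1) for $n=3$ and $\delta>3/2+\theta$.
For $n=3$ and $1<\delta<3/2$ she asks two questions \cite[Section 1]{Oh}:
whether $s_j\to\delta-1$, and whether at least $\liminf s_j\ge\delta-1$.

Part (1) answers the second question. For hypersurfaces, part (2) gives
unconditionally the whole range of $\delta$ which the Ramanujan conjecture
would give, and for the exponents it includes the endpoint $\delta=3/2$. We
do not settle the first question: when $n=3$ and $\delta<3/2$ we show only
that all limit points of $s_j$ lie in $[\delta-1,1/2]$. We make no claim
about Burger--Roblin measures.

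The upper bound needs neither equidistribution nor arithmeticity, and it
holds for every $\Gamma$ as above. Put $\kappa=\max\{1/2,\,n-3\}$.

\begin{theorem}\label{finite}
For every $\epsilon>0$, the manifold $M$ has only finitely many closed
$(n-1)$-planes with critical exponent larger than
$\max\{\delta-1,\kappa\}+\epsilon$.
\end{theorem}

A different gap phenomenon for exponents of planes, in nonarithmetic
lattices, was found by Solan \cite{So}.

{\bf Notation:} $f\ll g$ and $f=O(g)$ mean $|f|\le Cg$, and $f\asymp g$ means
$f\ll g\ll f$. A family of random variables $X_i$ is \emph{tight} if
$\sup_i\PP(|X_i|>L)\to0$ as $L\to\infty$.

{\bf Outline of the proof}: For the lower bound we make a finite graph. Its
vertices are the translates of a closed plane which pass near a base point,
and its edges are elements of $\Gamma$ of a fixed large length. A second
moment computation, as in Marstrand's slicing theorem \cite{Ma}, shows that
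the edges at a vertex do not all point in one direction. After pruning, one
can turn by a definite angle at every vertex. Paths in the graph then give
quasi-geodesics in the plane. This is a geometric analogue of counting
non-backtracking walks by the average degree \cite{AHL}.

For the upper bound we use the bottom eigenfunction $\phi_0$ of $S_j$. It
produces a random hyperplane $w$ and a random $\gamma\in\Gamma$ of prescribed
length, such that $(w,\gamma)$ and $(\gamma^{-1}w,\gamma^{-1})$ have the same
law. In the limit $j\to\infty$ this symmetry forces the law of $w$ to have
positive dimension at most scales. It also forces a certain sum of two almost
independent projections of $w$ to have no more entropy than one summand. By
Hochman's inverse theorem \cite{Ho}, the projections have full entropy. This
gives $s+1\le\delta$ for every limit point $s>\kappa$ of the exponents.

Several ideas in the second argument are borrowed. The balance of entropy
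between expanded and contracted directions goes back to Ledrappier and Young
\cite{LY}. The inverse theorem is applied to matrix products in
\cite{HSo,BHR}, and the splitting of entropy into scales is from \cite{HS}.
Gaining transversal dimension from expansion is a theme of \cite{BQ,LM}.

{\bf Organization of the paper}: Section \ref{pre} fixes notation. Section
\ref{counting} proves the lower bound. Section \ref{bottom} constructs the
symmetric random pairs, and Section \ref{slabs} bounds the mass of small
balls and slabs. Section \ref{digression} puts the inverse theorem in the
form we need. Section \ref{equid} proves Theorem \ref{finite} and the
equidistribution. Theorem \ref{main} is deduced in Section
\ref{application}.

\section{Preliminaries}\label{pre}
We use the hyperboloid model in $\br^{n,1}$, with
$\la x,y\ra=-x_0y_0+\sum_{i\ge1}x_iy_i$, Euclidean norm $|\cdot|$ and base
point $o=(1,0,\dots,0)$. Boundary points are identified with null vectors
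$(1,u)$, $|u|=1$. Let $\Lambda$ be the limit set of $\Gamma$. Fix $R_0$ such
that the convex hull of $\Lambda$ lies within $R_0$ of $\Gamma o$.

For $\gamma\in\Gamma$ put $\ell(\gamma)=\dist(o,\gamma o)/\ln2$. Let
$\xi(\gamma)$ be the endpoint of the ray from $o$ through $\gamma o$, chosen
arbitrarily for $\gamma=e$. Let $\pi_\gamma$ be the Euclidean orthogonal
projection with kernel $\br\xi(\gamma)$. Writing $\gamma$ as a rotation about
$o$ followed by a translation towards $\xi(\gamma)$, one finds
\begin{gather}
2^{\ell(\gamma)}|\la v,\xi(\gamma)\ra|\ll|\gamma^{-1}v|\ll
2^{\ell(\gamma)}|\la v,\xi(\gamma)\ra|+|v|,\label{cartan1}\\
|\gamma^{\pm1}v|\le2^{\ell(\gamma)}|v|,\qquad
|\pi_\gamma\gamma v|\le|v|.\label{cartan2}
\end{gather}

By Sullivan \cite{Su1},
\begin{equation}\label{growth}
\#\{\gamma\in\Gamma:\dist(o,\gamma o)\le T\}\ll e^{\delta T}.
\end{equation}
The measure $\bms$ is ergodic and invariant under the flip, and it is the
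unique measure of maximal entropy \cite{OP}. We metrize weak convergence on
$T^1M$ by $\sum_i2^{-i}|\mu_1(f_i)-\mu_2(f_i)|$, where the $f_i$ are dense in
the unit ball of $C_c(T^1M)$. Call $\gamma$ \emph{$\epsilon$-typical} if the
normalized length measures of both $[o,\gamma o]$ and $[o,\gamma^{-1}o]$ are
within $\epsilon$ of $\bms$.

\begin{lemma}\label{typical}
Let $\epsilon>0$.
\begin{enumerate}
\item For large $T$, there are $\gg e^{\delta T}$ $\epsilon$-typical elements
with $|\dist(o,\gamma o)-T|\le R_0$.
\item There is $\delta'<\delta$ such that only $O(e^{\delta'T})$ elements
with $\dist(o,\gamma o)\le T$ fail to be $\epsilon$-typical.
\end{enumerate}
\end{lemma}
\begin{proof}
For almost every $\xi$ in the Patterson--Sullivan measure, the ray $[o,\xi)$
equidistributes to $\bms$. Its point at time $T$ is within $R_0$ of some
$\gamma o$ when $T$ is large, provided $R_0$ was chosen with strict
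inequality, as we assume. So for large $T$ the $R_0$-shadows of the elements
in (1) cover half of the measure. Each shadow has measure
$\ll e^{-\delta T}$ by \cite{Su1}, which gives (1). Part (2) is the standard
large deviation bound which follows from the uniqueness of the measure of
maximal entropy; see \cite{Ki}.
\end{proof}

\section{Orbital counting along a plane}\label{counting}
In this section $q=n-d$ and $\sigma=\delta-q$. Let $\operatorname{vol}$ be an
invariant measure on the space of oriented $d$-planes. We say that closed
planes $P_j$ \emph{equidistribute near $o$} if suitable multiples of the
counting measures on $\Gamma P_j$ converge weakly to $\operatorname{vol}$ on
$\{Q:\dist(o,Q)<r_1\}$, for some $r_1>0$.

\begin{theorem}\label{lower}
Suppose that $\sigma>0$ and that the closed planes $P_j$ equidistribute near
$o$. Let $S_j$ be their quotients, with exponents $s_j$. Then
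$\liminf s_j\ge\sigma$, and there are closed geodesics $c_j\subset S_j$ which
equidistribute to $\bms$.
\end{theorem}

Fix $0<r<\min\{r_1,1/10\}$ and put $\cal K=\{Q:\dist(o,Q)\le r\}$. Let
$\cal T$ be the set of elements counted in Lemma \ref{typical}(1). It is
closed under inversion. Angles are measured at $o$.

\begin{lemma}\label{volume}
Let $T$ be large, and let $\gamma,\gamma'\in\cal T$ be such that $\gamma o$
and $\gamma'o$ make an angle $\vartheta\le1$. Then
$$\operatorname{vol}(\cal K\cap\gamma\cal K)\asymp e^{-qT},\qquad
\operatorname{vol}(\cal K\cap\gamma\cal K\cap\gamma'\cal K)\ll
e^{-qT}(1+\vartheta e^T)^{-q}.$$
\end{lemma}
\begin{proof}
The invariant measure on pairs $(x,Q)$ with $x\in Q$ can be disintegrated
over $x$ or over $Q$. So it suffices to estimate the corresponding
probabilities for a uniformly random plane through a point $x\in B(o,2r)$.
Such a plane passes within $r$ of $\gamma o$ exactly when the direction of
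$\gamma o$ at $x$ has normal component below a threshold $\asymp e^{-T}$.
This has probability $\asymp e^{-qT}$.

The second bound follows from the first unless $\vartheta e^T$ is large. In
that case the directions of $\gamma o$ and $\gamma'o$ at $x$ make an acute
angle $\asymp\vartheta$. Orthonormalize them to $e_1,e_2$. Both conditions
together force normal components $O(e^{-T})$ for $e_1$ and
$O(e^{-T}/\vartheta)$ for $e_2$. Since $d\ge2$, the second event has
conditional probability $\ll(e^{-T}/\vartheta)^q$ given the first.
\end{proof}

\begin{proposition}\label{core}
There are $\alpha,c_1>0$ with the following property. For $T$ large and
$j\ge j(T)$ there is a nonempty finite set
$\cal S\subset\Gamma P_j\cap\cal K$ such that, for every $Q\in\cal S$ and
every direction $u$ at $o$,
$$\#\{\gamma\in\cal T:\gamma^{-1}Q\in\cal S,\
\angle(\gamma o,u)>\alpha\}>c_1e^{\sigma T}.$$
\end{proposition}
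\begin{proof}
Take the finite set $\cal V=\Gamma P_j\cap\cal K$ as the set of vertices. An
edge leaving $Q$ is a pair $(Q,\gamma)$ with $\gamma\in\cal T$ and
$\gamma^{-1}Q\in\cal K$. It ends at $\gamma^{-1}Q$, and its reverse is the
edge $(\gamma^{-1}Q,\gamma^{-1})$. Let $\Psi(Q)$ be the number of ordered
pairs of edges leaving $Q$ whose directions make an angle at most $2\alpha$.

The sets in Lemma \ref{volume} are compact with null boundary, so
equidistribution applies to them. By Lemma \ref{typical}(1) there is $c_1>0$
such that, for $j\ge j(T)$, there are at least $8c_1e^{\sigma T}\#\cal V$
edges.

Fix $\gamma\in\cal T$ and $\vartheta\in[e^{-T},1]$. The points $\gamma'o$,
$\gamma'\in\cal T$, which make an angle at most $\vartheta$ with $\gamma o$
lie in a ball of radius $\ln(\vartheta e^T)+O(1)$ centered on $[o,\gamma o]$.
The center is at bounded distance from $\Gamma o$. So by \eqref{growth} there
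are $\ll(\vartheta e^T)^\delta$ such points. Summing Lemma \ref{volume} over
dyadic $\vartheta$ gives, for $T\ge\ln(1/\alpha)$ and $j\ge j(T)$,
$$\frac1{\#\cal V}\sum_{Q\in\cal V}\Psi(Q)\ll
e^{\sigma T}\sum_{e^{-T}\le\vartheta\le4\alpha}(\vartheta e^T)^\sigma
\ll\alpha^\sigma e^{2\sigma T}.$$
By Cauchy--Schwarz we can fix $\alpha$, independent of $T$, such that
$\sum_Q\Psi(Q)^{1/2}\le c_1e^{\sigma T}\#\cal V$.

Now prune the graph. If a vertex $Q$ violates the conclusion for the current
set of vertices, delete it together with all edges leaving or entering it. A
cone of angle $\alpha$ contains at most $\Psi(Q)^{1/2}$ edges leaving $Q$.
So this step deletes at most $2(c_1e^{\sigma T}+\Psi(Q)^{1/2})$ edges. All
steps together delete at most $4c_1e^{\sigma T}\#\cal V$ edges. Hence the
process stops at a nonempty set $\cal S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix $Q_0\in\cal S$. Call a sequence $\gamma_1,\dots,\gamma_N$ in $\cal T$
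\emph{admissible} if $(\gamma_1\cdots\gamma_i)^{-1}Q_0\in\cal S$ and
$\angle(\gamma_i^{-1}o,\gamma_{i+1}o)>\alpha$ for all $i$. By Proposition
\ref{core} there are at least $(c_1e^{\sigma T})^N$ admissible sequences.

The points $x_i=\gamma_1\cdots\gamma_io$ form a broken geodesic with sides at
least $T-R_0$ and angles at least $\alpha$. For $T$ large it is a
quasi-geodesic, and it stays within some $L=L(\alpha)$ of $[o,x_N]$. Given
$x_N$ and $x_i$, the point $x_{i+1}$ therefore lies in one of two balls of
radius $O(L+R_0)$. So at most $C^N$ admissible sequences have the same
product, with $C$ independent of $T$. The products lie in at most $\#\cal S$
cosets of $\operatorname{Stab}_\Gamma(Q_0)$, and they move $o$ by at most
$N(T+R_0)$. Letting $N\to\infty$ gives
$$s_j\ge\frac{\sigma T-\ln(C/c_1)}{T+R_0}\qquad\text{for }j\ge j(T).$$
Since $T$ is arbitrary, $\liminf s_j\ge\sigma$.

An infinite admissible sequence repeats an edge of the graph. So, after
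changing $Q_0$, there is a periodic admissible sequence. The product over a
period stabilizes $Q_0$. Its axis lies in $Q_0$, and it stays within $L$ of
the broken geodesic, all of whose sides are $\epsilon$-typical. For $T$ large
the resulting closed geodesic of $S_j$ is within $2\epsilon$ of $\bms$. This
holds for every $\epsilon$ and all large $j$.
\end{proof}

\section{The bottom eigenfunction $\phi_0$ of a hyperplane}\label{bottom}
From here through Section \ref{equid} we take $d=n-1$ and put
$\rho=(d-1)/2$, so that $\kappa=\max\{\rho,d-2\}$. An oriented hyperplane is
written $w^\perp$ with $\la w,w\ra=1$. Let $\cal W$ be the compact set of
such $w$ with $\dist(o,w^\perp)\le R_0$. Put $C_0=2R_0/\ln2$.

We first count the elements which fail to separate two nearby hyperplanes.

\begin{lemma}\label{few}
Let $w,w''\in\cal W$ be distinct and sufficiently close, $v=w''-w$, and
$\Theta\ge1$. The number of $\gamma\in\Gamma$ with
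$$\ell(\gamma)\le t+C_0,\qquad\gamma^{-1}w\in\cal W,\qquad
|\gamma^{-1}v|\le\Theta|v|$$
is $\ll\Theta2^{\kappa t}$.
\end{lemma}
\begin{proof}
We have $\la v,w\ra=-\la v,v\ra/2=O(|v|^2)$. So $v'=v-\la v,w\ra w\in w^\perp$
satisfies $|v'|\asymp|v|$ and $|\gamma^{-1}v'|\ll\Theta|v'|$. Consider the
unit ball of the hyperplane $w^\perp$ around the projection of $\gamma o$. For
$x$ in this ball $\gamma^{-1}x$ is bounded, so $|\la x,v'\ra|\ll\Theta|v'|$.
These balls have bounded overlap.

Apply a bounded isometry and rescale $v'$. We have to bound the volume of
$$\{x\in\bh^d:\dist(o,x)\le t\ln2+O(1),\ |\la x,v'\ra|\ll\Theta\},$$
where $v'=(v_0,\bar v)$ is a unit vector. On the sphere of radius $R\ge1$ the
condition reads $|u\cdot\bar v\sinh R-v_0\cosh R|\ll\Theta$, with
$u\in S^{d-1}$. If $|\bar v|\le|v_0|/2$, this forces $e^R\ll\Theta$.
Otherwise $u$ lies in a slab of width $O(\Theta e^{-R})$. In both cases the
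proportion of such $u$ is $\ll(\Theta e^{-R})^{\min\{1,\rho\}}$. Multiply by
$e^{2\rho R}$ and integrate, using $2\rho-\min\{1,\rho\}=\kappa$.
\end{proof}

Let $P=w_*^\perp$ be a closed hyperplane with stabilizer $W$, quotient
$S=W\backslash P$ and exponent $s\ge s_0>\rho$. Constants below may depend on
$s_0$ but not on $P$. The group $W$ acts cocompactly on the intersection of
$P$ with the hull of $\Lambda$, so it is convex cocompact. Let $(\nu_z)$ be
its Patterson--Sullivan density. By \cite{Su2}, the function
$$\phi_0(z)=\|\nu_z\|$$
is the $L^2$ eigenfunction at the bottom $\lambda_0=s(2\rho-s)$ of the
spectrum of $S$. We normalize $\int_S\phi_0^2=1$. Note that
$|\nabla\ln\phi_0|\le s$.

Identify $\partial P$ with the unit tangent sphere at $z$, with its uniform
probability measure $du$. For $T>0$ put
$$k_T(u,\eta)=(\cosh T-u\cdot\eta\sinh T)^{-s},\qquad
\omega_s(T)=\int k_T(u,\eta)\,du.$$
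Then $\phi_0(\exp_zTu)=\int k_T(u,\eta)\,d\nu_z(\eta)$.

Choose $z$ at random in a fundamental domain of $W$, with density $\phi_0^2$.
Choose $\eta$ with law $\nu_z/\phi_0(z)$. For each integer $t\ge1$ put
$T=t\ln2$, choose $u_t$ with density $k_T(\cdot,\eta)/\omega_s(T)$, and put
$z_t=\exp_zTu_t$. The law of $(z,z_t)$ is
\begin{equation}\label{pair}
\omega_s(T)^{-1}\phi_0(z)\phi_0(z_t)\,dz\,du.
\end{equation}
Modulo $W$, it is symmetric in $z$ and $z_t$. Let $\bar z$ denote the nearest
point to $z$ in the convex hull of the limit set of $W$.

\begin{lemma}\label{eigen}
The following hold uniformly in $P$ and $t$.
\begin{enumerate}
\item $\dist(z,\bar z)$ is tight.
\item $\omega_s(T)\gg e^{(s-2\rho)T}$, and $\dist(z_t,\exp_zT\eta)$ is tight.
\item $\EE\,|\ln\phi_0(z_t)-\ln\phi_0(z)|^2\ll T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $\dist(z,\bar z)\in[R,R+1]$. At $\bar z$, the direction of $z$
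makes an angle at least $\pi/2$ with every limit point of $W$. Hence
$\phi_0(z)\ll e^{-sR}\phi_0(\bar z)$, and so
$\phi_0(z)^2\ll e^{-2sR}\int_{B(z,R+2)}\phi_0^2$. Integrating over $S$ shows
that such $z$ have probability $\ll e^{-2(s-\rho)R}$.

(2) If $u$ and $\eta$ make an angle $\vartheta$, then
$k_T\asymp(e^{-T}+e^T\vartheta^2)^{-s}$. The range $\vartheta\le e^{-T}$
gives the bound for $\omega_s$. The range $\vartheta\ge Le^{-T}$ has
probability $\ll L^{-2(s-\rho)}$.

(3) Let $\cal M_T$ be the operator on $L^2(S)$ of averaging over spheres of
radius $T$. It is the function of the Laplacian which takes the value
$\omega_y(T)$ at $\lambda=y(2\rho-y)$. For $\rho\le y\le s$ we have
$\omega_y(T)\ge e^{-(s-y)T}\omega_s(T)$ and
$\lambda-\lambda_0\ge(s-y)(s-\rho)$. For $\lambda\ge\rho^2$ we have
$|\omega_y|\le\omega_\rho\le\omega_s$ and
$\lambda-\lambda_0\ge(s-\rho)^2$. So on the whole spectrum
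$$1-\omega_y(T)/\omega_s(T)\ll T(\lambda-\lambda_0).$$
Let $F$ be bounded and Lipschitz on $S$, and put $f=F\phi_0$. By
\eqref{pair},
\begin{align*}
\tfrac12\EE|F(z_t)-F(z)|^2&=\int f^2-\omega_s(T)^{-1}\int f\,\cal M_Tf\\
&\ll T\int(|\nabla f|^2-\lambda_0f^2)=T\int|\nabla F|^2\phi_0^2 .
\end{align*}
Apply this to truncations of $\ln\phi_0$.
\end{proof}

Choose a $W$-equivariant Borel map $g:P\to\Gamma$ with
$\dist(g(z)o,\bar z)\le R_0$, and define
\begin{equation}\label{data}
w=g(z)^{-1}w_*\in\cal W,\qquad\xi=g(z)^{-1}\eta\in\partial\bh^n,\qquad
\gamma_t=g(z)^{-1}g(z_t).
\end{equation}
The map $z\mapsto\bar z$ is $1$-Lipschitz, so $\ell(\gamma_t)\le t+C_0$. Thus
$(w,\xi,\gamma_1,\gamma_2,\dots)$ takes values in a compact space which does
not depend on $P$.

\begin{proposition}\label{limit}
Let $P_j$ be closed hyperplanes in distinct $\Gamma$-orbits, with exponents
$s_j\to s>\kappa$. Let $(w,\xi,\gamma_1,\gamma_2,\dots)$ be a limit in law of
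the variables \eqref{data} along a subsequence. Write $p_t(\gamma|w)$ for the
conditional law of $\gamma_t$ given $w$. Then:
\begin{enumerate}
\item[(R1)] $(w,\gamma_t)$ and $(\gamma_t^{-1}w,\gamma_t^{-1})$ have the same
law.
\item[(R2)] $\ell(\gamma_t)\le t+C_0$, and the families $t-\ell(\gamma_t)$
and $2^t|\xi(\gamma_t)-\xi|$ are tight.
\item[(R3)] For each $s'<s$, $\PP(p_t(\gamma_t|w)>2^{-s't})\to0$ as
$t\to\infty$.
\item[(R4)] The law $\mu$ of $w$ has no atoms.
\item[(R5)] The law of $\xi$ given $w$ almost surely has no atoms.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\PP_j$ for probabilities before the limit. Property (R1) holds for
each $j$ by the symmetry of \eqref{pair}. Property (R2) holds uniformly in $j$
by Lemma \ref{eigen}(1),(2). Both pass to the limit.

Let $\cal G_t$ be the event that $\dist(z_t,\bar z_t)\le T^{2/3}$ and
$\phi_0(z_t)\le e^{T^{2/3}}\phi_0(z)$. By Lemma \ref{eigen},
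$\PP_j(\cal G_t)\ge1-e_t$, where $e_t\to0$ does not depend on $j$. On
$\cal G_t$, the values of $z$ and $\gamma_t$ confine $u_t$ to a cap of radius
$O(e^{-T+T^{2/3}})$. By \eqref{pair} and Lemma \ref{eigen}(2),
\begin{equation}\label{frost}
\PP_j(\gamma_t=\gamma,\ \cal G_t\,|\,w)\le e^{-s_jT+O(T^{2/3})}
\qquad\text{for all }\gamma .
\end{equation}
Hence in the limit the law of $(w,\gamma_t)$ dominates a measure of mass at
least $1-e_t$ whose part over each $\gamma$ is at most
$e^{-sT+O(T^{2/3})}\mu$. For large $t$, this measure is at most half of the
law on the set where $p_t>2^{-s't}$. That set therefore has probability at
most $2e_t$, which is (R3).

Suppose that the atoms of $\mu$ have total mass $a>0$. Fix
$s'\in(\kappa,s)$ and a large $t$. By (R1), if $w$ is an atom then almost
surely $\gamma_t^{-1}w$ is an atom. Choose a finite set $F$ which contains
both $w$ and $\gamma_t^{-1}w$ with probability more than $a/2$. Let $\cal E$
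be the event that both lie at distance less than $r$ from $F$. Then
$\PP_j(\cal E)>a/2$ for large $j$.

If $r$ is small and $w_0\in F$ is the point nearest to $w$, then on $\cal E$
the point of $F$ nearest to $\gamma_t^{-1}w$ is $\gamma_t^{-1}w_0$. Put
$v=w-w_0$. It is nonzero for large $j$, because the orbits are distinct. The
symmetry (R1) preserves $\cal E$ and exchanges $v$ with $\gamma_t^{-1}v$.
Since $v$ is a function of $w$, Lemma \ref{few} and \eqref{frost} give
$$a/4\le\PP_j(\cal E,\ |\gamma_t^{-1}v|\le|v|)\le e_t+O(2^{(\kappa-s')t}).$$
This is false for large $t$, which proves (R4).

Let $\xi'(w)$ be any Borel function of $w$. Suppose that $\xi=\xi'(w)$ and
that the two quantities in (R2) are at most $L$. Then $\gamma_to$ lies in a
ball of radius $O_L(1)$ determined by $w$ and $t$. By (R3), the probability
of this tends to $0$ as $t\to\infty$. Letting $L\to\infty$ gives
$\PP(\xi=\xi'(w))=0$, which is (R5).
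\end{proof}

\section{Small balls and slabs}\label{slabs}
We keep the limit variables of Proposition \ref{limit}. Balls $B(w,r)$ are
now Euclidean. Fix $s'\in(\kappa,s)$ and put $\beta=(s'-\kappa)/4\le1/4$.
Given $m$, call $(w,\gamma)$ \emph{regular} if $0<p_m(\gamma|w)\le2^{-s'm}$.
By (R3), the pair $(w,\gamma_m)$ is regular with probability tending to $1$
as $m\to\infty$. By Lemma \ref{few}, for almost every $w$ and every small
nonzero $v=w''-w$ with $w''\in\cal W$,
\begin{equation}\label{rare}
\sum_{\substack{\gamma:\ (w,\gamma)\text{ regular}\\
|\gamma^{-1}v|\le\Theta|v|}}p_m(\gamma|w)\ll\Theta2^{-4\beta m}.
\end{equation}

\begin{lemma}\label{ball}
With $L=2^{m+C_0}$,
$$\lim_{m\to\infty}\limsup_{r\to0}\
\mu\{w:\mu(B(w,r/L))\ge2^{-\beta m}\mu(B(w,Lr))\}=0.$$
\end{lemma}
\begin{proof}
Write $\gamma=\gamma_m$, $p=p_m$, $w'=\gamma^{-1}w$ and
$\mu_\gamma=p(\gamma|\cdot)\mu$. By (R1), the map $\gamma^{-1}$ carries
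$\mu_\gamma$ to $\mu_{\gamma^{-1}}$. Given $(w,\gamma)$, draw $w''=w+v$ from
the normalized restriction of $\mu_\gamma$ to
$$E=\{w+v:|v|\le r,\ |\gamma^{-1}v|\le r\}.$$
Then $(w,v,\gamma)$ and $(w',\gamma^{-1}v,\gamma^{-1})$ have the same law. By
(R4), $v\ne0$ almost surely.

Put $\tau=2^{-\beta m}/8$. Let $\cal B$ be the event that $(w,\gamma)$ and
$(w',\gamma^{-1})$ are regular and that
$$\mu_\gamma(E)\ge\tau\max\{p(\gamma|w)\mu(B(w,r)),\
p(\gamma^{-1}|w')\mu(B(w',r))\}.$$
This event is symmetric. So
$\PP(\cal B)\le2\PP(\cal B,\ |\gamma^{-1}v|\le|v|)$, which is at most
$$\frac2\tau\int\frac1{\mu(B(w,r))}\int_{B(w,r)}
\sum_{\substack{\gamma:\ (w,\gamma)\text{ regular}\\|\gamma^{-1}v|\le|v|}}
p(\gamma|w'')\,d\mu(w'')\,d\mu(w).$$
By Besicovitch's differentiation theorem, replacing $p(\gamma|w'')$ by
$p(\gamma|w)$ causes an error which tends to $0$ with $r$. Then \eqref{rare}
gives $\limsup_{r\to0}\PP(\cal B)\ll2^{-3\beta m}$.

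Suppose that $w$ belongs to the set in the statement. By \eqref{cartan2} and
the differentiation theorem, the following hold outside an event whose
probability tends to $0$ with $r$:
\begin{gather*}
\mu_\gamma(E)\ge\tfrac12p(\gamma|w)\mu(B(w,r/L))
\ge4\tau\,p(\gamma|w)\mu(B(w,Lr)),\\
p(\gamma^{-1}|w')\mu(B(w',r))\le2\mu_{\gamma^{-1}}(B(w',r))
\le2\mu_\gamma(B(w,Lr))\le4p(\gamma|w)\mu(B(w,Lr)).
\end{gather*}
So $\cal B$ occurs unless one of the two pairs is not regular.
\end{proof}

\begin{proposition}\label{slab}
Let $\Sigma=\{w''\in B(w,r):|\la w''-w,\xi\ra|\le2^{-m}r\}$ and
$c=\beta^2/8$. Then
$$\lim_{m\to\infty}\limsup_{r\to0}\
\PP\big(\mu(\Sigma)>2^{-2cm}\mu(B(w,r))\big)=0.$$
\end{proposition}
\begin{proof}
We may discard events whose probability vanishes in the iterated limit. By
Lemma \ref{ball}, applied with $\lfloor\beta m/3\rfloor$ in place of $m$, we
may assume that
$$\mu(B(w,2^{-\beta m}r))\ll2^{-\beta^2m/3}\mu(B(w,r)).$$
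We may also assume that $(w,\gamma_m)$ is regular and, by (R2), that
$|\xi(\gamma_m)-\xi|\le2^{-m+\beta m}$. For $w''=w+v\in\Sigma$ with
$|v|\ge2^{-\beta m}r$, inequality \eqref{cartan1} now gives
$|\gamma_m^{-1}v|\ll2^{\beta m}|v|$. By \eqref{rare} and Fubini's theorem,
the expected $\mu$-proportion of such $w''$ in $B(w,r)$ is
$\ll2^{-3\beta m}$. By Markov's inequality we may assume that this proportion
is at most $2^{-\beta m}$. Adding the two bounds proves the claim.
\end{proof}

\section{Digression to entropy of sums}\label{digression}
Entropy $H$ and mutual information $I$ are measured in bits. For a random
vector $X$ write $[X]_r=\lfloor2^rX\rfloor$, taken coordinatewise, and
$H_r(X)=H([X]_r)$. The same notation is used for measures.

Fix $\epsilon>0$ and $m\ge1$. Let $Y$ be a real random variable and $\cal F$
an auxiliary discrete one. Call the level $r$ \emph{thin} if, conditioned on
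the observed values of $[Y]_r$ and $\cal F$, the entropy of $[Y]_{r+m}$ is
less than $\epsilon m$. Call it \emph{full} if this entropy is more than
$(1-\epsilon)m$. Let $A_t(Y|\cal F)$ be the expected number of thin levels
$0\le r<t$.

\begin{theorem}[Hochman {\cite[Theorem 2.7]{Ho}}]\label{hochman}
There is $\zeta=\zeta(\epsilon,m)>0$ such that the following holds for all
large $N$. Let $\mu_1,\mu_2$ be probability measures on $[0,1]$ with
$H_N(\mu_1*\mu_2)<H_N(\mu_1)+\zeta N$. Then there are disjoint sets
$J_1,J_2\subset\{1,\dots,N\}$ with $\#(J_1\cup J_2)>(1-\epsilon)N$ such that
each level in $J_1$ is full for $\mu_1$, and each level in $J_2$ is thin for
$\mu_2$, with probability more than $1-\epsilon$.
\end{theorem}

We need a version which allows some dependence between the summands.

\begin{lemma}\label{sum}
There are $N$ and $C$, depending only on $\epsilon$ and $m$, with the
following property. Let $t$ be a multiple of $N$, let $Y,Z,\cal F$ take
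finitely many values, and put $h=H_t(Z\,|\,[Z]_0,\cal F)$. Then
$$(1-5\epsilon)t\le h+A_t(Y|\cal F)+C\big(H_t(Y+Z|\cal F)-h\big)_+
+C\,I([Y]_t;[Z]_t\,|\,\cal F).$$
\end{lemma}
\begin{proof}
The conclusion of Theorem \ref{hochman} and the chain rule give
$$H_N(\mu_1)\ge(1-\epsilon)^2\#J_1-O(m),\qquad
A_N(\mu_2)\ge(1-\epsilon)\#J_2-1.$$
Also $H_N(\mu_1*\mu_2)\ge H_N(\mu_1)-O(1)$ always. So for large $N$, and for
all $\mu_1,\mu_2$,
\begin{equation}\label{linear}
(1-4\epsilon)N\le H_N(\mu_1)+A_N(\mu_2)
+\zeta^{-1}\big(H_N(\mu_1*\mu_2)-H_N(\mu_1)+O(1)\big).
\end{equation}

Condition on a value of $\cal F$. For $r=0,N,\dots,t-N$, let $\mu_1^r$ be the
law of $2^rZ-[Z]_r$ given $[Z]_r$. Let $\mu_2^r$ be the law of $2^rY-[Y]_r$
given $[Y]_r$. Then
$$\sum_r\EE H_N(\mu_1^r)=h,\qquad\sum_r\EE A_N(\mu_2^r)=A_t(Y).$$
By the chain rule,
$$H_t(Y+Z)\ge\sum_r\Big(H\big([Y]_{r+N}+[Z]_{r+N}\,\big|\,[Y]_r,[Z]_r\big)
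-O(1)\Big).$$
Let $\Delta_r$ be the relative entropy of the law of $([Y]_{r+N},[Z]_{r+N})$
given $([Y]_r,[Z]_r)$ with respect to the corresponding discretization of
$\mu_2^r\times\mu_1^r$. Then
$$\EE\Delta_r=I([Y]_{r+N};[Z]_{r+N})-I([Y]_r;[Z]_r).$$
Both laws live on $2^{2N}$ points. By Pinsker's inequality and the continuity
of entropy, the entropies of the sum under the two laws differ by at most
$1+O_N(\Delta_r)$. Therefore
$$\sum_r\EE H_N(\mu_1^r*\mu_2^r)\le H_t(Y+Z)+O(t/N)
+O_N\big(I([Y]_t;[Z]_t)\big).$$
Sum \eqref{linear} over $r$ and take expectations, also over $\cal F$. Choose
$N$ so large that the term $O(t/(\zeta N))$ is at most $\epsilon t$.
\end{proof}

\section{Entropy growth and equidistribution}\label{equid}
Property (R3) says that $\gamma_t$ has entropy at least $(s-o(1))t$ given
$w$. Forgetting $w$ gains one more unit.

\begin{theorem}\label{entropy}
For the limit variables of Proposition \ref{limit},
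$$\limsup_{t\to\infty}H(\gamma_t)/t\ge s+1.$$
\end{theorem}
\begin{proof}
Let $c$ be as in Proposition \ref{slab}. We choose parameters in the
following order: $0<\epsilon<c/2$, a large $m$, the constants $N,C$ of Lemma
\ref{sum}, a large integer $K$, and a large multiple $t$ of $N$. Errors
$o(t)$ refer to $t\to\infty$ with the other parameters fixed.

Write $\gamma=\gamma_t$. For $k=0,t,2t,\dots,Kt$ put
$$v_k=2^{-t}[w]_{k+t}-[w]_k\in[0,1)^{n+1}.$$
Given $[w]_k$, the variables $v_k$ and $[w]_{k+t}$ determine each other.
Define
\begin{align*}
a_k&=H_t\big(\la v_k,\xi(\gamma)\ra\,\big|\,[w]_k,\gamma\big),&
b_k&=H(\gamma\,|\,[w]_k),\\
c_k&=H\big(v_k\,\big|\,[\pi_\gamma v_k]_t,[w]_k,\gamma\big),&
i_k&=b_k-b_{k+t}\ge0 .
\end{align*}
By \eqref{growth} and (R3),
\begin{equation}\label{bk}
st-o(t)\le H(\gamma|w)\le b_k\le H(\gamma)\le\delta t+O(1).
\end{equation}

({\bf Step I; Symmetry}) We claim that
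\begin{equation}\label{stepone}
a_0=o(t),\qquad a_{k+t}\le c_k+o(t).
\end{equation}
By (R2), $\EE|t-\ell(\gamma)|=o(t)$. Put $w'=\gamma^{-1}w\in\cal W$. By
\eqref{cartan1} we have $|\la w,\xi(\gamma)\ra|\ll2^{-\ell(\gamma)}$, which
gives the first claim.

Put $l=k+t$. By \eqref{cartan1}, the values of $\gamma$, $[w]_l$ and $[w']_l$
confine $\la v_l,\xi(\gamma)\ra$ to an interval of length
$O(2^{-\ell(\gamma)})$. Together with (R1), this gives
$$a_l-o(t)\le H([w']_l\,|\,[w]_l,\gamma)=H([w]_l\,|\,[w']_l,\gamma).$$
By \eqref{cartan2}, the values of $\gamma$ and $[w']_l$ determine $w$ up to
$O(2^{-k})$ and $\pi_\gamma w$ up to $O(2^{-l})$. So they leave $O(1)$
possibilities for $([w]_k,[\pi_\gamma v_k]_t)$. The last entropy is therefore
at most $c_k+O(1)$.

({\bf Step II; Monotonicity}) Fix $k$ and write $v=v_k$. Put $g_2=\gamma$.
Draw $g_0,g_1$ independently from the law of $\gamma$ given $[w]_{k+t}$. Then
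$g_0,g_1,g_2$ are conditionally independent given $[w]_{k+t}$, and the pairs
$([w]_{k+t},g_i)$ all have the same law. Put $\xi_i=\xi(g_i)$ and
$\pi_i=\pi_{g_i}$.

Call the triple \emph{separated} if $|\la\xi_i,\xi_j\ra|\ge1/t$ for $i\ne j$.
Recall that $|\la\xi_i,\xi_j\ra|=|\xi_i-\xi_j|^2/2$. By conditional
independence and convexity, the triple fails to be separated with probability
at most
$$3\,\EE\sup_{\xi'}\PP\big(|\xi(\gamma)-\xi'|\le\sqrt{2/t}\ \big|\ w\big).$$
This tends to $0$ by (R2) and (R5). Since $v$ takes $2^{O(t)}$ values, the
triples which are not separated contribute $o(t)$ to every entropy below.

Adding one more $g_j$ to the conditioning in the definition of $c_k$ lowers
it by at most $i_k$. Indeed, the loss is a conditional mutual information
between $v$ and $g_j$. By conditional independence it is at most
$H(g_j|[w]_k)-H(g_j|[w]_{k+t})=i_k$. In the same way, adding two of them
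lowers it by at most $2i_k$.

For a separated triple, $[\pi_1v]_t$ and $[\la v,\xi_2\ra]_t$ determine $v$
up to $t^{O(1)}$ possibilities. Hence
\begin{equation}\label{steptwo}
a_k\ge H\big(v\,\big|\,[\pi_1v]_t,[w]_k,g_1,g_2\big)-o(t)\ge c_k-i_k-o(t).
\end{equation}
With \eqref{stepone} this gives $a_{k+t}+b_{k+t}\le a_k+b_k+o(t)$. By
\eqref{bk} and $a_0=o(t)$, we obtain for every $k\le Kt$
\begin{equation}\label{goal}
H(\gamma)\ge b_0\ge a_k+st-o(t).
\end{equation}
It remains to find $k$ with $a_k\ge(1-9\epsilon)t$.

({\bf Step III; A sum with small entropy}) By \eqref{stepone} and \eqref{bk},
the sum of $a_k-c_k+2i_k$ over $k=0,t,\dots,(K-1)t$ is at most
$2\delta t+o(t)$. By \eqref{steptwo}, each term is at least $i_k-o(t)$. So we
can fix $k$ with
\begin{equation}\label{flat}
i_k=O(t/K),\qquad a_k-c_k\le O(t/K).
\end{equation}

Put $\cal F=([w]_k,g_0,g_1,g_2)$. For a separated triple let
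$\chi=\la\xi_1,\xi_2\ra/\la\xi_1,\xi_0\ra$, so that $1/(2t)\le\chi\le2t$.
Otherwise let $\chi=1$. Define
$$X=\chi\la v,\xi_0\ra,\qquad Y=\la v,\xi_2\ra,\qquad Z=X-Y.$$
By the definition of $a_k$,
$$H_t(X|\cal F)\le a_k+o(t),\qquad H_t(Y|\cal F)\le a_k.$$

For a separated triple, the linear form $Z$ vanishes at $v=\xi_1$, and its
absolute value at $v=\xi_2$ is at least $1/(2t^2)$. So, up to $t^{O(1)}$
possibilities, $[Z]_t$ is determined by $[\pi_1v]_t$. In the same sense, $v$
is determined by $([\pi_1v]_t,[Y]_t)$ and also by $([\pi_2v]_t,[Z]_t)$.
Consequently
$$H_t(Y\,|\,[Z]_t,\cal F)\ge c_k-2i_k-o(t),\qquad
H_t(Z|\cal F)\ge c_k-2i_k-o(t).$$

Since $|Z|\ll t$, the number $h$ of Lemma \ref{sum} equals
$H_t(Z|\cal F)-o(t)$. By \eqref{flat},
$$I([Y]_t;[Z]_t\,|\,\cal F)=O(t/K),\qquad H_t(Y+Z|\cal F)-h\le O(t/K).$$
Moreover
$$h\le H_t(X|\cal F)+I([Y]_t;[Z]_t\,|\,\cal F)+O(1)\le a_k+O(t/K).$$
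For $K$ large, Lemma \ref{sum} now gives
\begin{equation}\label{almost}
a_k\ge(1-6\epsilon)t-A_t(Y|\cal F).
\end{equation}

({\bf Step IV; Thin levels are rare}) Let $r_0$ be large in terms of $m$. Let
$r_0\le r\le t-m$, and put $R=k+r$. Define
$$U=\big[\la2^{-r-m}[v]_{r+m},\xi_2\ra\big]_{r+m}.$$
This is a function of $[w]_{R+m}$ and $g_2$, and it differs from $[Y]_{r+m}$
by $O(1)$. Let $q_1$ be the conditional probability of the observed value of
$U$, given $[w]_R$ and $\cal F$. Let $q_0$ be the probability of getting this
value when $\xi_2$ is kept fixed and $w$ is redrawn from $\mu$ conditioned on
its dyadic cell $D$ of side $2^{-R}$.

We claim that $q_0\le2^{-cm}$ with probability at least $1-\epsilon$. By (R2)
we may assume $|\xi_2-\xi|\le2^{-m}$. The points of $D$ which give the same
$U$ then lie in the slab $\Sigma$ of Proposition \ref{slab}, with radius
$C_12^{-R}$ for a constant $C_1=C_1(n)$. Since the enlarged cells have bounded
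overlap, $\mu(B(w,C_12^{-R}))\le2^{cm}\mu(D)$ outside a set of measure
$O(2^{-cm})$. So the claim follows from Proposition \ref{slab} when $m$, $r_0$
and $t$ are large.

Put $I_r=I(g_0,g_1,g_2;[w]_{R+m}\,|\,[w]_R)$. The data processing inequality
gives $\EE\log_2(q_1/q_0)\le I_r$. The negative part of this log-likelihood
ratio has expectation at most $1$, so $\EE\log_2^+(q_1/q_0)\le I_r+1$. By the
chain rule and conditional independence, $\sum_rI_r\le3m\,i_k$.

Let $\cal E_r$ be the event that the level $r$ is thin. It is determined by
$[Y]_r$ and $\cal F$. On this event, the entropy of $U$ given $[Y]_r$ and
$\cal F$ is at most $\epsilon m+O(1)$. Further conditioning on $[w]_R$ does
not increase it on average. Also, $[Y]_r$ takes $O(1)$ values given $[w]_R$
and $\cal F$. Thus
$$\EE\big(1_{\cal E_r}\log_2(1/q_1)\big)\le\epsilon m\,\PP(\cal E_r)+O(1).$$
Combining the last three paragraphs,
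$$cm\,(\PP(\cal E_r)-\epsilon)\le\epsilon m\,\PP(\cal E_r)+I_r+O(1).$$
Since $\epsilon<c/2$, we get $\PP(\cal E_r)\le2\epsilon+2(I_r+O(1))/(cm)$. We
sum over $r$ and use \eqref{flat}:
$$A_t(Y|\cal F)\le2\epsilon t+O\Big(\frac t{cm}+\frac t{cK}\Big)+r_0+m
\le3\epsilon t.$$
Now \eqref{almost} and \eqref{goal} give
$H(\gamma_t)\ge(s+1-9\epsilon-o(1))t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose there are infinitely many such hyperplanes. The exponents are at most
$n-2$, so along a subsequence they converge to some
$s>\max\{\delta-1,\kappa\}$. By \eqref{growth} we have
$H(\gamma_t)\le\delta t+O(1)$. Theorem \ref{entropy} gives $s+1\le\delta$, a
contradiction.
\end{proof}

In the case of equality we obtain equidistribution.

\begin{theorem}\label{bms}
Suppose $\delta-1>\kappa$. Let $S_j$ be distinct closed $(n-1)$-planes with
$s_j\to\delta-1$. Then their Bowen--Margulis--Sullivan probability measures
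$\bms_j$ converge to $\bms$ on $T^1M$.
\end{theorem}
\begin{proof}
It suffices to treat a subsequence as in Proposition \ref{limit}. Fix
$\epsilon>0$. By \eqref{growth} and Lemma \ref{typical}(2),
$$H(\gamma_t)\le\delta t-(\delta-\delta')\,t\,
\PP(\gamma_t\text{ is not $\epsilon$-typical})+O(1).$$
By Theorem \ref{entropy}, there are arbitrarily large $t$ for which this
probability is less than $\epsilon$. For each such $t$, the same bound holds
for $\PP_j$ when $j$ is large.

View $(z,\eta)$ as a unit tangent vector of $S_j$. Its law is
$\phi_0(z)\,d\nu_z(\eta)\,dz$. This law is obtained by choosing a vector $x$
according to $\bms_j$ and moving it along its stable horosphere by a random
$y\in\br^{d-1}$ with density proportional to $(1+|y|^2)^{-s_j}$. This is the
second averaging identity of \cite[Section 1]{Oh}, combined with
\cite[Lemma 2.2]{Oh}. The variables $y$ are tight, because $s_j$ stays away
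from $\rho$.

By Lemma \ref{eigen}, there is $L$ independent of $t$ and $j$ such that the
following holds with probability at least $1-\epsilon$. The geodesic segment
of length $T$ starting at $x$ has its endpoints within $L$ of those of
$g(z)[o,\gamma_to]$. So for $t$ large and $j\ge j(t)$, the normalized length
measure of this segment is within $2\epsilon$ of $\bms$ with probability at
least $1-2\epsilon$. By invariance, the expectation of this measure is
$\bms_j$. Hence $\bms_j$ is within $O(\epsilon)$ of $\bms$.
\end{proof}

\section{Application to round Sierpi\'nski carpets}\label{application}
Let $M$ and $S_j$ be as in Theorem \ref{main}, and let $P_j\subset\bh^n$ be
oriented lifts of the $S_j$. In this setting $\Gamma$ is Zariski dense and
$n-2<\delta<n-1$; see \cite[Section 2]{Oh}. Put $G=SO^\circ(n,1)$ and
$G_d=SO^\circ(d,1)\times SO(n-d)$. Each $S_j$ determines a closed $G_d$-orbit
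in the frame bundle $\Gamma\backslash G$. We use the following theorem, which
is Oh's sharpening of a result of Miller.

\begin{theorem}[{\cite[Theorem 3.1]{Oh}}]\label{haar}
Normalize the Haar measures of these orbits, and that of $\Gamma\backslash G$,
to give mass one to the frames over the convex core. Then the measures of the
orbits converge weakly to the restriction of the Haar measure of
$\Gamma\backslash G$ to the set of frames whose $d$-plane meets $M^*$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $o$ in the interior of the convex hull of $\Lambda$. Lift the measures of
Theorem \ref{haar} to $G$ and pass to $G/G_d$, the space of oriented
$d$-planes. The theorem then says that suitable multiples of the counting
measures on $\Gamma P_j$ converge to $\operatorname{vol}$ on the set of planes
meeting the interior of the hull. In particular, the $P_j$ equidistribute near
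$o$. Also $\delta-(n-d)>d-2\ge0$. So part (1) follows from Theorem
\ref{lower}.

Now let $d=n-1$. Since $\delta-1>n-3$, Theorem \ref{finite} gives
$\limsup s_j\le\max\{\delta-1,1/2\}$. With part (1), this gives
$s_j\to\delta-1$ for $\delta\ge3/2$. If $\delta>3/2$, then $\delta-1>\kappa$
and Theorem \ref{bms} applies. Finally, $\delta>n-2\ge2$ when $n\ge4$.
\end{proof}

Both equidistribution statements also hold in the frame bundle. Take any
lifts of the measures which are invariant under the frame flow. A weak limit
of them is an invariant lift of $\bms$. Its average over $SO(n-1)$ is the
Bowen--Margulis--Sullivan measure on $\Gamma\backslash G$, which is ergodic by
\cite{Wi}. So the limit equals that measure. For $n=3$ the geodesics $c_j$
have trivial holonomy, because the corresponding elements of $\Gamma$ preserve
an oriented plane. Thus the equidistribution of closed geodesics with trivial
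holonomy in \cite[Theorem 8.1]{Oh} holds with no restriction on $\delta$.

\end{document}
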